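# Sharp Penrose inequalities with charged matter and a dilaton in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp Riemannian Penrose inequality of Einstein–Maxwell–dilaton theory, with its equality case, for every coupling constant and every dimension $n\ge3$. Charged matter, disconnected horizons and arbitrary topology are allowed. At zero coupling, this removes the graph hypothesis and the condition $\operatorname{div}E=0$ from the positive mass theorem and the area bound of de Lima, Girão, Lozório and Silva. We also strengthen $m\ge|Q|$ to a sharp mass–charge–capacity inequality. Finally, we disprove the remaining half of their conjectured Penrose inequality in every dimension $n\ge4$, using graphs with ellipsoidal horizons.

## 1. Introduction

### 1.1 Setting

Let $n\ge3$ and $\omega=|S^{n-1}|$. An *exterior* is a smooth, connected, complete Riemannian manifold $(M^n,g)$ with nonempty compact boundary $\Sigma$ such that:

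* the complement of a compact set is a coordinate end on which $g-\delta=O_2(r^{-\tau})$, with $\frac{n-2}2<\tau<n-2$;
* the scalar curvature $R$ is nonnegative and integrable;
* $\Sigma$ has mean curvature $H\le0$ for the normal $\nu$ pointing into $M$.

Let $m$ be the ADM mass. Let $A$ be the infimum of the perimeters of sets $\Omega\subset M$ with bounded complement, counting any part of the boundary that lies on $\Sigma$. Put
$$\rho=(A/\omega)^{\frac{n-2}{n-1}}.$$
We call $\Sigma$ *strictly outer-minimizing* if $\Omega=M$ is the only minimizer. In that case $\Sigma$ is minimal and $A=|\Sigma|$. For the rigidity statements only, we also assume that $g-\delta$ lies in a weighted Hölder space $C^{2,\gamma}_{-\tau}$.

An electric field is a smooth vector field $E=O(r^{1-n})$. Its charge is
$$Q=\frac1\omega\lim_{r\to\infty}\int_{S_r}\langle E,\nu_r\rangle .$$
Our energy conditions make $\operatorname{div}E$ integrable, so the limit exists.

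### 1.2 Previous results

For an outermost minimal boundary, with $R\ge(n-1)(n-2)|E|^2$ and $\operatorname{div}E=0$, de Lima, Girão, Lozório and Silva [1] conjectured
$$m\ge\tfrac12\left(\rho+Q^2/\rho\right).\tag{1}$$
Here $\Sigma$ should be connected, in view of the three-dimensional counterexample of Weinstein and Yamada [2]. Inequality (1) is equivalent to
$$m\ge|Q|,\qquad \rho\le m+\sqrt{m^2-Q^2},\tag{2}$$
together with the lower bound $\rho\ge m-\sqrt{m^2-Q^2}$. The paper [1] treats graphs in $\mathbb R^{n+1}$ with star-shaped, mean convex horizon. It states (2) for stable horizons, and (1) under a further hypothesis that forces $|Q|\le\rho$.

The best general results known to me are the following.

* For $n=3$, (1) holds for connected horizons by Jang and Huisken–Ilmanen [3]. Khuri, Weinstein and Yamada [4] proved (2) for disconnected horizons.
* Two recent OpenAI preprints [5] prove (2) in all dimensions, even without time symmetry. They assume source-free fields, and their rigidity theorems assume a connected horizon.
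* Penrose inequalities with charged matter are known for $n=3$. McCormick [6] treats charge densities of one sign. He also explains how to repair a statement in [4] on compactly supported charge by imposing condition (5) below.
* The bound $m\ge|Q|$ goes back to [7]. For higher dimensions see Raulot and McCormick [8].
* With a dilaton of coupling $\alpha$, the bound $m\ge|Q|/\sqrt{1+\alpha^2}$ for $n=3$ is due to Gibbons, Kastor, London, Townsend and Traschen [9]. It has no area term.

### 1.3 New results

Fix $\alpha\ge0$ and put $\beta=1/(1+\alpha^2)$. Let $\varphi$ be a smooth function tending to $0$ at infinity. We assume
$$R\ \ge\ \tfrac{n-1}{n-2}|\nabla\varphi|^2+(n-1)(n-2)e^{2\alpha\varphi}|E|^2+2(n-1)\sqrt\beta\,e^{\alpha\varphi}|\operatorname{div}E|.\tag{3}$$
The first two terms are the energies of the dilaton $\varphi$ and the electric displacement $E$. The last term requires the energy density of the remaining matter to dominate its charge density.

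**Theorem 1.** *If an exterior satisfies (3), then for every $s\in[0,1]$,*
$$m\ \ge\ \sqrt\beta\,s\,|Q|+\tfrac12(1-s^2)^\beta\rho .\tag{4}$$
*Equality holds for the static black hole (7) below with parameter $s<1$. Conversely, if $\Sigma$ is strictly outer-minimizing and equality holds for some $s<1$, then $(M,g,E,\varphi)$ is such a black hole.*

For $\alpha>0$ these black holes realize every pair $(\rho,Q)$ with $\rho>0$. Maximizing (4) over $s$ therefore gives the exact least mass for each area and charge. For example, at $\alpha=1$ it gives
$$4m^2\ge\rho^2+2Q^2 .$$

For $\alpha=0$ and $\varphi=0$, condition (3) reads
$$R\ge(n-1)(n-2)|E|^2+2(n-1)|\operatorname{div}E|.\tag{5}$$
Without the last term, (2) fails in the presence of charged matter [6].

**Corollary 2.** *An exterior satisfying (5) satisfies (2). It satisfies (1) whenever $|Q|\le\rho$. If $\Sigma$ is strictly outer-minimizing and $\rho=m+\sqrt{m^2-Q^2}$, then the data are Reissner–Nordström–Tangherlini (RNT). In particular, equality forces $\Sigma$ to be connected.*

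For $\rho\le|Q|$, (2) says only that $m\ge|Q|$. The next theorem improves that bound for every value of $\rho$. Define the capacity
$$\mathfrak c=\frac1{(n-2)\omega}\inf\Big\{\int_M|\nabla\psi|^2:\ \psi|_\Sigma=0,\ \psi\to1\text{ at infinity}\Big\}.$$

**Theorem 3.** *If an exterior satisfies (5) and $Q\ne0$, then*
$$m\ge|Q|\coth\left(|Q|/\mathfrak c\right).$$
*Equality holds for every RNT exterior with $m>|Q|>0$.*

The right side strictly exceeds both $|Q|$ and the bound $\mathfrak c$ in Bray's mass–capacity inequality [10].

**Theorem 4.** *Let $n\ge4$. There are positive constants $C_1,C_2,C_3$ such that, for every small $\varepsilon>0$, there is an asymptotically flat graph in $\mathbb R^{n+1}$ with an electric field $E$ having the following properties.*

1. *It meets a hyperplane orthogonally along an ellipsoid $\Sigma$, which is outermost, totally geodesic and strictly outer-minimizing in the graph.*
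2. *$\operatorname{div}E=0$ and $R\ge(n-1)(n-2)|E|^2$.*
3. *$m=C_1\varepsilon^{n-3}$, $Q=C_2\varepsilon^{n-3}$ and $\rho\le C_3\,\varepsilon^{\,n-3+\frac1{n-1}}$.*

*Thus $m/(\rho+Q^2/\rho)\to0$. Conjecture (1) is false for connected horizons, even with $\frac12$ replaced by any positive constant.*

To my knowledge, Theorem 1 is new in every dimension for $\alpha>0$. For $\alpha=0$ and $n\ge4$, the inclusion of charged matter and the rigidity without connectedness are new. Theorems 3 and 4 are also new as far as I know.

All our results concern time-symmetric data. The paper [1] also states an extrinsic inequality involving the Euclidean total mean curvature of the horizon, which we neither use nor reprove.

### 1.4 The main external input

We use the uncharged inequality in the following form.

**Riemannian Penrose inequality (RPI).** *Let $(X^n,h)$ be complete and asymptotically flat, with one end and nonnegative integrable scalar curvature. Suppose that $\partial X$ is compact and is its own outermost minimizing enclosure, and that $h$ extends smoothly across it. Suppose also that $\partial X$ is either smooth and minimal, or locally perimeter-minimizing. Then*
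$$m(h)\ge\tfrac12(|\partial X|/\omega)^{\frac{n-2}{n-1}},$$
*with equality only for a Schwarzschild exterior.*

This is due to Bray for $n=3$ and Bray–Lee for $n\le7$ [10]. The statement in all dimensions is contained in the main theorem of the preprint of Bi and Zhu [11], on which we rely for $n\ge8$. Theorem 4 does not use it.

Our method is to double $M$ and construct a conformal factor that lowers the mass by $\sqrt\beta s|Q|$ while staying above a fixed constant. Doubling is used in the same spirit in [10]. Trading charge for mass by a conformal factor with a lower barrier also appears in [5], within a reduction to the spacetime Penrose inequality. Here the factor comes from a penalized obstacle problem on the double, and the key step is the sum-of-squares identity (10).

## 2. Notation and models

Put
$$V=\tfrac{n-2}{4(n-1)}R,\qquad Z=\tfrac{n-2}2E,\qquad W=e^{\alpha\varphi}Z.$$
Then (3) becomes
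$$V\ge\tfrac14|\nabla\varphi|^2+|W|^2+\sqrt\beta\,e^{\alpha\varphi}|\operatorname{div}Z|.\tag{6}$$
For a vector field $Y$, define its normalized flux in the end of $M$ by
$$\mathcal F(Y)=\frac1{(n-2)\omega}\lim_{r\to\infty}\int_{S_r}\langle Y,\nu_r\rangle .$$
Thus $\mathcal F(Z)=Q/2$. Replacing $E$ by $-E$ if necessary, we assume $Q\ge0$.

For $v>0$, the scalar curvature of $v^{4/(n-2)}g$ is a positive multiple of $Vv-\Delta v$. If $v-1=O_2(r^{-\tau})$ and $\Delta v\in L^1$, the mass of this metric is $m-2\mathcal F(\nabla v)$.

**The models.** Let $g_\mu$ be the Schwarzschild exterior of mass $\mu>0$. Let $L$ be its lapse, the harmonic function with $L|_\Sigma=0$ and $L\to1$. The flux of $\nabla L$ is $\mu$. For $0\le s<1$ set $T=sL$ and
$$\begin{gathered}v=\Big(\frac{1-s^2}{1-T^2}\Big)^{\beta/2},\qquad g=v^{-\frac4{n-2}}g_\mu,\\ \varphi=2\alpha\log v,\qquad Z=\pm\frac{\sqrt\beta}{1-s^2}\,v^2\nabla^gT.\end{gathered}\tag{7}$$
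These are the static black holes of Gibbons–Maeda and Garfinkle–Horowitz–Strominger [12]. For $\alpha=0$ they are the RNT exteriors with $m>|Q|$.

Since $T$ is $g_\mu$-harmonic, $\operatorname{div}_gZ=0$. Since $g_\mu$ is scalar flat,
$$V=\frac{\Delta_gv}{v}=\frac{\beta+\alpha^2\beta^2T^2}{(1-T^2)^2}|\nabla T|^2=|W|^2+\tfrac14|\nabla\varphi|^2 .$$
So (6) holds. On the level spheres of $L$, the quantity $(\text{area}/\omega)^{(n-2)/(n-1)}$ equals $2\mu v^{-2}/(1-L^2)$. This is strictly increasing in $L$ and stationary at $L=0$, so $\Sigma$ is minimal and strictly outer-minimizing. Finally,
$$\rho=\frac{2\mu}{(1-s^2)^\beta},\qquad |Q|=\frac{2\sqrt\beta\,s\mu}{1-s^2},\qquad m=\mu+\frac{2\beta s^2\mu}{1-s^2}.\tag{8}$$
These values give equality in (4). For $\beta<1$, the ratio $|Q|/\rho=\sqrt\beta s(1-s^2)^{\beta-1}$ takes every value in $[0,\infty)$.

## 3. The double

Let $N=M\cup_\Sigma M'$ be the double, with reflection $\iota$. Its metric is Lipschitz in Fermi coordinates along $\Sigma$. Hence weak solutions of $\Delta v=f$ with $f$ bounded lie in $W^{2,q}_{\rm loc}$ for all $q<\infty$, and are $C^1$.

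Extend $V$ and $\varphi$ evenly. Extend $Z$ by $-\iota_*Z$, so that its normal component is continuous across $\Sigma$. Then (6) holds on $N\setminus\Sigma$. We say that a function has *limits $(a,b)$* if it tends to $a$ in the end of $M$ and to $b$ in the end of $M'$.

Put $p=\frac{2(n-1)}{n-2}$. For a continuous function $w$ bounded between positive constants, define
$$\rho_N(w)=\Big(\frac1\omega\inf_\Omega\int_{\partial^*\Omega}w^p\Big)^{2/p}.$$
The infimum is over finite-perimeter sets $\Omega\subset N$ with $|\Omega\triangle M|<\infty$. Define $\rho_M(w)$ in the same way, with the extra condition $\Omega\subset M$.

The isoperimetric inequality on $N$ bounds $|\Omega\triangle M|$ in terms of the perimeter. Both infima are therefore attained, by BV compactness and lower semicontinuity. Cutting along large spheres shows that they are unchanged if $\Omega\triangle M$ is required to be bounded. For minimizers it is bounded, by the usual density estimates. In particular $\rho_M(1)=\rho$. Both functionals are monotone in $w$, homogeneous of degree two, and continuous under uniform convergence.

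**Lemma 5.** *We have $\rho_N(1)=\rho$. If $\Sigma$ is strictly outer-minimizing, the reduced boundary of every minimizer for $\rho_N(1)$ contains almost all of $\Sigma$.*

*Proof.* Clearly $\rho_N(1)\le\rho$. Given a competitor $\Omega\subset N$, put $\Omega'=(\Omega\triangle\iota\Omega)\cap M$. This is a competitor in $M$, with characteristic function $|\chi_\Omega-\chi_\Omega\circ\iota|$ there.

The perimeter of $\Omega'$ in $M\setminus\Sigma$ is at most that of $\Omega$ in $N\setminus\Sigma$. Its trace on $\Sigma$ is the absolute jump of $\chi_\Omega$. Hence $\operatorname{Per}\Omega'\le\operatorname{Per}\Omega$, which proves the first claim.

In the strict case, a minimizer has $\Omega'=M$. So $\chi_\Omega$ jumps almost everywhere on $\Sigma$. ∎

**Lemma 6.** *Let $P\in C_c^\infty(N\setminus\Sigma)$ satisfy $0\le P\le V$. Let $v>0$ solve $\Delta v=Pv$ on $N$ with limits $(1,c)$, where $c>0$. Then*
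$$m\ge2\mathcal F(\nabla v)+\tfrac12\rho_N(v).$$

*Proof.* Since $H\le0$, Miao's smoothing of corners [13, Proposition 3.1] gives metrics $g_\delta$ with the following properties. They converge uniformly to $g$, they equal $g$ outside the $\delta$-neighbourhood of $\Sigma$, and their scalar curvatures are bounded below independently of $\delta$. After a $C^2$-small perturbation we may assume that they are smooth.

Let $V_\delta=\frac{n-2}{4(n-1)}R_{g_\delta}$. Choose smooth, uniformly bounded functions $k_\delta\ge\max(-V_\delta,0)$ supported in the $2\delta$-neighbourhood of $\Sigma$. For small $\delta$ this neighbourhood misses $\operatorname{supp}P$. Also $k_\delta\to0$ in every $L^q$ with $q<\infty$.

We solve $\Delta_\delta v_\delta=(P-k_\delta)v_\delta$ in the form $v_\delta=v+z_\delta$. The equation for $z_\delta$ is
$$(-\Delta_\delta+P-k_\delta)z_\delta=\operatorname{div}_\delta X_\delta+k_\delta v,$$
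where $X_\delta$ is supported near $\Sigma$ and tends to zero uniformly. By the Sobolev inequality, the operator is uniformly coercive on $\dot H^1(N)$ for small $\delta$. Lax–Milgram and Moser iteration give solutions with $z_\delta\to0$ in $\dot H^1$ and uniformly.

Outside a fixed compact set, $z_\delta$ is harmonic and $O_2(r^{2-n})$. Fluxes can thus be computed on a fixed sphere, and $\mathcal F(\nabla v_\delta)\to\mathcal F(\nabla v)$.

The metric $v_\delta^{4/(n-2)}g_\delta$ is smooth and complete, with two asymptotically flat ends. Its scalar curvature is nonnegative because $V_\delta-P+k_\delta\ge0$. Apply the RPI outside the outermost least-area boundary separating the two ends. The metrics converge uniformly to $v^{4/(n-2)}g$, so the least areas converge. Letting $\delta\to0$ proves the lemma. ∎

The least-area boundary in this proof may cross $\Sigma$ into $M'$. This is why $v$ needs no boundary condition on $\Sigma$.

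## 4. Proof of Theorem 1

Fix $0<s<1$ and put
$$c=(1-s^2)^{\beta/2},\qquad T(v)=\sqrt{1-(c/v)^{2/\beta}}\quad(v\ge c).$$
Then $T(c)=0$ and $T(1)=s$.

### 4.1 A divergence identity

Let $v$ be a function with $c<v\le1$. Write $T=T(v)$ and $\xi=\nabla T/(1-T^2)$. Since $v=c(1-T^2)^{-\beta/2}$ and $1-\beta=\alpha^2\beta$,
$$\nabla v=\beta vT\xi,\qquad\nabla(vT)=v(1-\alpha^2\beta T^2)\xi .\tag{9}$$
Define
$$Y=vT\,\nabla v-\sqrt\beta\,(vT)^2\,W .$$
By (9),
$$\begin{aligned}\operatorname{div}Y=vT\Delta v+v^2T\Big[&(1-\alpha^2\beta T^2)\big(\beta|\xi|^2-2\sqrt\beta\langle\xi,W\rangle\big)\\&-\alpha\sqrt\beta\,T\langle\nabla\varphi,W\rangle-\sqrt\beta\,Te^{\alpha\varphi}\operatorname{div}Z\Big].\end{aligned}$$
Completing two squares gives
$$\operatorname{div}Y=vT(\Delta v-Vv)+v^2T\,\mathcal D,\tag{10}$$
where
$$\begin{aligned}\mathcal D={}&(1-\alpha^2\beta T^2)\,\big|\sqrt\beta\,\xi-W\big|^2+\big|\tfrac12\nabla\varphi-\alpha\sqrt\beta\,TW\big|^2\\&+\Big(V-\tfrac14|\nabla\varphi|^2-|W|^2-\sqrt\beta\,Te^{\alpha\varphi}\operatorname{div}Z\Big).\end{aligned}$$
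We have $\alpha^2\beta T^2<1$. By (6), the last bracket is at least $\sqrt\beta(1-T)e^{\alpha\varphi}|\operatorname{div}Z|$. So all three terms of $\mathcal D$ are nonnegative.

### 4.2 The conformal factor

Choose even cutoffs $\zeta_j\in C_c^\infty(N\setminus\Sigma)$ with $0\le\zeta_j\le1$ and $\zeta_j\to1$ pointwise off $\Sigma$. Choose smooth nondecreasing functions $f_j$ with $f_j(t)=0$ for $t\le c$, with $f_j(t)=t$ for $t\ge c+1/j$, and with $0\le f_j(t)\le t$ in between. We solve
$$\Delta v_j=\zeta_jVf_j(v_j)\quad\text{on }N,\qquad\text{with limits }(1,c).$$

Let $\bar v$ be the harmonic function with limits $(1,c)$. Let $w_0\ge0$ solve $-\Delta w_0=V$ with $w_0=O(r^{-\tau})$ in both ends. Then $\bar v$ is a supersolution. Since $f_j\le1$ on $(-\infty,1]$, the function $\bar v-w_0$ is a subsolution. So there is a solution with
$$\bar v-w_0\le v_j\le\bar v\le1.\tag{11}$$

The function $v_j$ is harmonic where $v_j<c$, so $v_j\ge c$ by the maximum principle. Since $f_j$ is Lipschitz and $f_j(c)=0$, the strong maximum principle gives $v_j>c$.

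Near $\Sigma$, the even and odd parts of $v_j$ are harmonic with zero Neumann and Dirichlet data respectively. So $v_j$ is smooth up to $\Sigma$ from each side. It is also harmonic near infinity, so $|\nabla v_j|=O(r^{1-n})$.

### 4.3 The inequality

Put $F_j=\mathcal F(\nabla v_j)$. Lemma 6, with $P=\zeta_jVf_j(v_j)/v_j$, and Lemma 5 give
$$m\ge2F_j+\tfrac12\rho_N(v_j),\qquad\rho_N(v_j)\ge c^2\rho.\tag{12}$$

Now integrate (10) over $N$ with $v=v_j$. There is no contribution from $\Sigma$, because the normal component of $Y$ is continuous. There is none from the end of $M'$, because $T_j\to0$ there while $\nabla v_j$ and $W$ are $O(r^{1-n})$. In the end of $M$,
$$\mathcal F(Y)=sF_j-\tfrac12\sqrt\beta s^2Q.$$
The first term on the right of (10) has vanishing integral in the limit, since
$$0\le\int_Nv_jT_j(Vv_j-\Delta v_j)\le\int_N(1-\zeta_j)V+T(c+1/j)\int_NV\longrightarrow0 .$$
Therefore
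$$2F_j=\sqrt\beta\,sQ+\frac2{(n-2)\omega s}\int_Nv_j^2T_j\mathcal D_j+o(1).\tag{13}$$

Since $\mathcal D_j\ge0$, (12) and (13) prove (4) for $0<s<1$. The endpoints follow by continuity. Taking $E=0$, $\varphi=0$ and $s=0$, we record that
$$m\ge\rho/2\quad\text{for every exterior}.\tag{14}$$

### 4.4 Equality

Let $\Sigma$ be strictly outer-minimizing, and suppose equality holds in (4). If $s=0$, the RPI shows that $g$ is Schwarzschild, and (3) then gives $E=0$ and $\varphi=0$. So let $0<s<1$.

By (12) and (13),
$$2F_j\to\sqrt\beta sQ,\qquad\rho_N(v_j)\to c^2\rho,\qquad\int_N v_j^2T_j\mathcal D_j\to0 .$$
Elliptic estimates and (11) give a subsequence converging uniformly, in $C^1_{\rm loc}$, and weakly in $W^{2,q}_{\rm loc}$. The limit $v$ satisfies $c\le v\le1$ and $0\le\Delta v\le Vv$. The fluxes converge because $0\le\Delta v_j\le V\in L^1$. Using Fatou's lemma for the last assertion, we obtain
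$$2\mathcal F(\nabla v)=\sqrt\beta sQ,\qquad\rho_N(v)=c^2\rho,\qquad\mathcal D=0\ \text{ on }\{v>c\}\setminus\Sigma.\tag{15}$$

**Step 1: $v=c$ and $\nabla v=0$ on $\Sigma$.** Let $\Omega$ be a minimizer for $\rho_N(v)$. Then
$$c^pA=\int_{\partial^*\Omega}v^p\ge c^p\operatorname{Per}\Omega\ge c^pA.$$
So $\Omega$ also minimizes $\rho_N(1)$, and $v=c$ almost everywhere on $\partial^*\Omega$. Lemma 5 gives $v=c$ on $\Sigma$. Since $v\in C^1(N)$ and $v\ge c$, its gradient vanishes there.

**Step 2: $\Delta v=Vv$ on $M$.** Let $u$ and $u_0$ solve $\Delta u=Vu$ on $M$ and tend to $1$ at infinity, with boundary values $c$ and $0$ respectively. Both are $1+O_2(r^{-\tau})$.

Put $w=v-u$. It vanishes on $\Sigma$, is $O(r^{-\tau})$, and satisfies $(V-\Delta)w\ge0$. Hence $w\ge0$.

Suppose that $w\not\equiv0$. The Hopf lemma gives $\partial_\nu u=-\partial_\nu w<0$ on $\Sigma$. Since $2\tau>n-2$, Green's identity gives
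$$\lambda:=-\mathcal F(\nabla w)=\frac1{(n-2)\omega}\int_Mu_0\,(V-\Delta)w>0 .$$

Fix a small $t>0$. For large $j$, the smooth positive function $\psi=(1-t)v_j+tu$ satisfies $\Delta\psi\le V\psi$ on $M$ and $\partial_\nu\psi<0$ on $\Sigma$. So $(M,\psi^{4/(n-2)}g)$ is an exterior. Apply (14) to it and let $j\to\infty$. By (15),
$$c^2\rho-4t\lambda\ \ge\ \rho_M(v-tw)\ \ge\ \rho_M(c-tw).\tag{16}$$

Let $\Omega_t$ be a minimizer for $\rho_M(c-tw)$. Comparison with $M$ shows that $\operatorname{Per}\Omega_t\to A$ as $t\to0$. By compactness and strictness, $\Omega_t\to M$ in $L^1_{\rm loc}$. By lower semicontinuity, the perimeter of $\Omega_t$ outside any fixed neighbourhood of $\Sigma$ tends to zero.

Since $w$ is bounded, continuous and zero on $\Sigma$, it follows that $\int_{\partial^*\Omega_t}w\to0$. Hence
$$\int_{\partial^*\Omega_t}(c-tw)^p\ge c^pA-pc^{p-1}t\int_{\partial^*\Omega_t}w=c^pA-o(t).$$
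This contradicts (16). Thus $v=u$ on $M$.

**Step 3: the conformal metric is Schwarzschild.** The metric $v^{4/(n-2)}g$ on $M$ is smooth and scalar flat. By Step 1 and $v\ge c$, its boundary is minimal and strictly outer-minimizing, with area $c^pA$. By (15) its mass is $\mu=c^2\rho/2$. The equality case of the RPI identifies it with $g_\mu$.

**Step 4: identification of the fields.** Let $U$ be the component of $\{v>c\}\cap M$ containing the end. On $U$, the equation $\mathcal D=0$ gives
$$W=\sqrt\beta\,\xi,\qquad\tfrac12\nabla\varphi=\alpha\beta T\xi=\alpha\nabla\log v,\qquad\operatorname{div}Z=0 .$$
Hence $\varphi=2\alpha\log v$ and $Z=\frac{\sqrt\beta}{1-s^2}v^2\nabla T$ on $U$. So $T$ is $g_\mu$-harmonic there, with flux $(1-s^2)Q/(2\sqrt\beta)$.

Our value of $s$ is an interior maximum of the right side of (4). Therefore $\sqrt\beta Q=\beta s(1-s^2)^{\beta-1}\rho$, and the flux of $\nabla T$ equals $s\mu$.

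The function $sL-T$ is $g_\mu$-harmonic on $U$, nonnegative on $\partial U$, and tends to zero at infinity. So it is either positive or identically zero. If it were positive, it would dominate a positive multiple of $1-L$ near infinity and would have nonzero flux. Its flux is zero, so $T=sL$ on $U$.

Then $L=0$ on $\partial U$, which forces $U=M\setminus\Sigma$. This proves (7). ∎

## 5. Proofs of Theorem 3 and Corollary 2

**Proof of Theorem 3.** Condition (5) says that $V\ge|Z|^2+|\operatorname{div}Z|$. Let $v$ solve $\Delta v=\zeta_jVv$ on $N$ with limits $(1,0)$, so that $0<v<1$. Apply Lemma 6 to $v+c\,v\circ\iota$ and let $c\downarrow0$. This gives
$$m\ge2\mathcal F(\nabla v)=\frac2{(n-2)\omega}\int_N\left(|\nabla v|^2+\zeta_jVv^2\right).\tag{17}$$

For $b>0$ put
$$a(t)=b\operatorname{arsinh}(t/b),\qquad G(t)=t\sqrt{t^2+b^2}-b^2\operatorname{arsinh}(t/b).$$
Then $1-a'^2=t^2/(t^2+b^2)$ and $G'=2t^2/\sqrt{t^2+b^2}$. In particular $0\le G(t)\le t^2$ for $t\ge0$. By the arithmetic–geometric mean inequality,
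$$\begin{aligned}|\nabla v|^2+Vv^2&\ge|\nabla a(v)|^2+\frac{v^2}{v^2+b^2}|\nabla v|^2+v^2|Z|^2+v^2|\operatorname{div}Z|\\&\ge|\nabla a(v)|^2+\operatorname{div}\big(G(v)Z\big).\end{aligned}$$

On $M$, the function $a(v)-a(v)\circ\iota$ vanishes on $\Sigma$ and tends to $a(1)$. Hence
$$\int_N|\nabla a(v)|^2\ge\tfrac12\int_M\big|\nabla\big(a(v)-a(v)\circ\iota\big)\big|^2\ge\tfrac12(n-2)\omega\,\mathfrak c\,a(1)^2.$$
Insert these bounds in (17) and let $j\to\infty$, using $\int(1-\zeta_j)V\to0$. We get
$$m\ge\mathfrak c\,a(1)^2+Q\,G(1).$$

Take $b=1/\sinh\ell$ with $\ell=Q/\mathfrak c$. Then $a(1)=\ell/\sinh\ell$ and $G(1)=\coth\ell-\ell/\sinh^2\ell$, so $m\ge Q\coth\ell$.

In the RNT model, $Z=\nabla\operatorname{artanh}T$ is divergence free. So the capacitary potential is $\operatorname{artanh}T/\operatorname{artanh}s$, and $Q/\mathfrak c=2\operatorname{artanh}s$. By (8), $Q\coth(Q/\mathfrak c)=Q(1+s^2)/(2s)=m$. ∎

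**Proof of Corollary 2.** Theorem 3 and (14) give $m>|Q|$. If $\rho\le|Q|$, the area bound in (2) therefore holds strictly. If $\rho\ge|Q|$, take $s=|Q|/\rho$ in (4) to obtain (1), and hence (2). Equality in the area bound forces $\rho>|Q|$ and equality in (4) for this $s<1$, so Theorem 1 applies. ∎

## 6. Proof of Theorem 4

The horizon will be a long thin ellipsoid with charge distributed along its axis. In this section $c$ and $C$ denote positive constants independent of $\varepsilon$, and $D$ is the Euclidean derivative.

### 6.1 A convex foliation

Write $x=(x',x_n)\in\mathbb R^{n-1}\times\mathbb R$ and let
$$K=\{|x'|^2/\varepsilon^2+x_n^2\le1\},\qquad\Sigma=\partial K,\qquad d=\varepsilon+\operatorname{dist}(\cdot,K).$$
Outside $K$, the function $d$ is smooth and convex, and $|x|-1\le d\le|x|$.

Off the axis, let $\Pi$ be the $(n-2)$-dimensional tangent space to the $O(n-1)$-orbit. The normal segment from a point of $\Sigma$ to the axis has length $(|x'|^2+\varepsilon^4x_n^2)^{1/2}\le\varepsilon$. So the level sets of $d$ have $n-2$ equal principal curvatures $\kappa_0\ge1/d$ along $\Pi$, and one more, $\kappa_1\ge0$. All curvature estimates extend to the axis by continuity.

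Let $e=2|x|-8$. Fix a smooth, even, convex function $\theta$ with $\theta(z)=|z|$ for $|z|\ge1$, and define the smoothed maximum
$$t=\tfrac12(d+e)+\theta\big(\tfrac12(d-e)\big).$$
Then $t=d$ for $|x|\le5$ and $t=e$ for $|x|\ge10$.

The gradient $Dt$ is a convex combination of $Dd$ and $De$. The Hessian $D^2t$ is at least the same combination of $D^2d$ and $D^2e$. Also $x\cdot Dd\ge d$. So on the annulus $5\le|x|\le10$,
$$4\le t\le12,\qquad\tfrac45\le|Dt|\le2,\qquad D^2t\ge0,\qquad D^2t|_\Pi\ge\tfrac1{10}.\tag{18}$$

### 6.2 The graph

Fix a smooth, positive, nonincreasing function $k$ on $(0,\infty)$, independent of $\varepsilon$, such that:

* $k=t^{3-n}$ on $(0,1]$, and $-k'/k\le(n-3)/t$ on $(0,4]$;
* $k$ is constant on $[4,12]$;
* $-k'/k\le(n-2)/(t+8)$ for $t\ge12$, with equality for $t\ge13$.

For $t\ge\varepsilon$ put
$$a=\varepsilon^{n-3}k(t)\in(0,1],\qquad y=\tfrac12(3a-a^2),\qquad u=\int_\varepsilon^t\sqrt{\frac y{1-y}}\;dt .$$
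Let $M$ be the graph of $u$ over the exterior of $K$.

The function $1-y=\frac12(1-a)(2-a)$ has a simple zero at $t=\varepsilon$. So near $\Sigma$, $t$ is a smooth even function of the height $u$. Thus $M$ is smooth up to its boundary and meets the horizontal hyperplane orthogonally, and $\Sigma$ is totally geodesic in $M$.

Each level set with $t>\varepsilon$ has Euclidean mean curvature $H_0>0$. Its mean curvature in $M$ is $H_0/\sqrt{1+|Du|^2}>0$. This foliation shows that $\Sigma$ is outermost, by the maximum principle, and strictly outer-minimizing, by the divergence theorem. Since $|\Sigma|\le C\varepsilon^{n-2}$,
$$\rho\le C_3\,\varepsilon^{(n-2)^2/(n-1)}=C_3\,\varepsilon^{\,n-3+\frac1{n-1}} .$$

For large $|x|$, the function $u$ is radial and $a$ is a fixed multiple of $\varepsilon^{n-3}|x|^{2-n}$. So $M$ is asymptotically flat, $R=O(|x|^{2-2n})$, and
$$m=\tfrac12\lim_{|x|\to\infty}|x|^{n-2}|Du|^2=C_1\varepsilon^{n-3}.$$

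### 6.3 Scalar curvature

We claim that
$$R\ge c\,a^2/d^2.\tag{19}$$

In the inner region $|x|\le5$, put $z=d$ and $j=n-3$. In the outer region $|x|\ge10$, put $z=|x|$ and $j=n-2$. Note that $j\ge1$ because $n\ge4$. In both regions $|Dz|=1$, and $u$ is a function of $z$.

Let $S=|Du|^2/(1+|Du|^2)$. The principal curvatures of the graph are $(\sqrt S)_z$ and the numbers $\sqrt S\kappa_i$, where the $\kappa_i$ are the principal curvatures of the level sets. By §6.1, their elementary symmetric functions satisfy $2\sigma_2\ge j\sigma_1/z$ and $\sigma_1\ge(n-2)/z$. The Gauss equation gives
$$R=2S\sigma_2+S_z\sigma_1\ge\frac{\sigma_1}z\,(jS+zS_z).$$

Write $S=a\,\eta(a)$. In the inner region $\eta=(3-a)/2$, and in the outer region $\eta=(6-2a)/(1+3y)$. In both cases $\eta\ge c$ and $-\eta'\ge c$ on $[0,1]$. The choice of $k$ gives $0\le-za_z\le ja$. Since $a\le1$,
$$jS+zS_z=\eta\,(ja+za_z)+a\,(-\eta')(-za_z)\ge c\,j\,a^2 .$$
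This proves (19) in these two regions.

On the annulus, $u=\lambda t+\text{const}$ with $\lambda^2=y/(1-y)\ge a$, and $\lambda\le1$ for small $\varepsilon$. By (18), all principal curvatures of the graph are nonnegative, and at least $n-2\ge2$ of them are at least $c\lambda$. Hence $R\ge c\lambda^2\ge ca^2$. This completes the proof of (19).

By the definition of $a$, (19) implies
$$\sqrt R\ge c\,\varepsilon^{n-3}\min(d^{2-n},d^{1-n}).\tag{20}$$

### 6.4 The electric field

Let $\mathbf e_n$ be the last coordinate vector, and define
$$\hat E(x)=C_2\,\varepsilon^{n-3}\int_{-1/2}^{1/2}\frac{x-\ell\mathbf e_n}{|x-\ell\mathbf e_n|^n}\,d\ell .$$
Outside $K$ this field has zero Euclidean divergence, and its flux is $\omega C_2\varepsilon^{n-3}$.

By convexity, $K$ contains the $\varepsilon/2$-neighbourhood of the segment of integration. So a point $x\notin K$ has distance at least $d/2$ from the segment, and
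$$|\hat E|\le C\,C_2\,\varepsilon^{n-3}\min(d^{2-n},d^{1-n}).\tag{21}$$

Let $\pi:M\to\mathbb R^n$ be the vertical projection, and define $E$ by
$$E\mathbin{\lrcorner}dV_g=\pi^*(\hat E\mathbin{\lrcorner}dx).$$
Then $E$ is smooth up to $\Sigma$ and divergence free, with charge $Q=C_2\varepsilon^{n-3}$. Since $\pi$ is $1$-Lipschitz, $|E|_g\le|\hat E|$.

By (20) and (21), a small choice of $C_2$, independent of $\varepsilon$, gives $R\ge(n-1)(n-2)|E|_g^2$. Finally,
$$\frac{m}{\rho+Q^2/\rho}\le\frac{m\rho}{Q^2}\le C\varepsilon^{\frac1{n-1}}\longrightarrow0.\qquad∎$$

## References

1. L. L. de Lima, F. Girão, W. Lozório, J. Silva, *Penrose inequalities and a positive mass theorem for charged black holes in higher dimension*, arXiv:1401.0945.
2. G. Weinstein, S. Yamada, *On a Penrose inequality with charge*, Comm. Math. Phys. 257 (2005).
3. P. S. Jang, *Note on cosmic censorship*, Phys. Rev. D 20 (1979). G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001).
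4. M. Khuri, G. Weinstein, S. Yamada, *Proof of the Riemannian Penrose inequality with charge for multiple black holes*, J. Differential Geom. 106 (2017); *Extensions of the charged Riemannian Penrose inequality*, Class. Quantum Grav. 32 (2015).
5. OpenAI, *The spacetime Penrose inequality with charge and original-data rigidity*; *A charged reduction of the spacetime Penrose inequality in spatial dimensions at least four*. Preprints, October 2026, github.com/openai/math.
6. S. McCormick, *On the charged Riemannian Penrose inequality with charged matter*, arXiv:1907.07967.
7. G. W. Gibbons, C. M. Hull, *A Bogomolny bound for general relativity and solitons in N=2 supergravity*, Phys. Lett. B 109 (1982). G. W. Gibbons, S. W. Hawking, G. T. Horowitz, M. J. Perry, *Positive mass theorems for black holes*, Comm. Math. Phys. 88 (1983).
8. S. Raulot, *Charged parallel spinors and applications to mass–charge inequalities*, arXiv:2607.05980. S. McCormick, *A conformal reduction for the X-ADM mass*, arXiv:2607.03629.
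9. G. W. Gibbons, D. Kastor, L. A. J. London, P. K. Townsend, J. Traschen, *Supersymmetric self-gravitating solitons*, Nucl. Phys. B 416 (1994).
10. H. L. Bray, *Proof of the Riemannian Penrose inequality using the positive mass theorem*, J. Differential Geom. 59 (2001). H. L. Bray, D. A. Lee, *On the Riemannian Penrose inequality in dimensions less than eight*, Duke Math. J. 148 (2009).
11. Y. Bi, J. Zhu, *Riemannian Penrose inequality in all dimensions*, arXiv:2605.00680.
12. G. W. Gibbons, K. Maeda, *Black holes and membranes in higher-dimensional theories with dilaton fields*, Nucl. Phys. B 298 (1988). D. Garfinkle, G. T. Horowitz, A. Strominger, *Charged black holes in string theory*, Phys. Rev. D 43 (1991).
13. P. Miao, *Positive mass theorem on manifolds admitting corners along a hypersurface*, Adv. Theor. Math. Phys. 6 (2002).
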